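\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\title{Plasma Oscillations and Defect Measures in the Quasineutral Limit:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\la}{\lambda}
\newcommand{\rl}{\rho^{\lambda}}
\newcommand{\sls}{\sigma^{\lambda}}
\newcommand{\vl}{V^{\lambda}}
\newcommand{\ul}{u^{\lambda}}
\newcommand{\ml}{m^{\lambda}}
\newcommand{\el}{E^{\lambda}}
\newcommand{\Fl}{F^{\lambda}}
\newcommand{\Sl}{S^{\lambda}}
\newcommand{\Zl}{Z^{\lambda}}
\newcommand{\Rl}{R^{\lambda}}
\newcommand{\Ul}{U^{\lambda}}
\newcommand{\Wl}{W^{\lambda}}
\newcommand{\ep}{e^{it/\lambda}}
\newcommand{\en}{e^{-it/\lambda}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
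\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Donatelli and Marcati on the quasineutral limit of finite energy weak solutions of the Navier Stokes Poisson system in $\R^3$. A complex combination of the electric field and the current, multiplied by $\en$, has a bounded time derivative. One compactness argument therefore gives the limit of the velocity and the correctors, with no dispersive estimates. Four of the six assertions of their theorem are proved as they stand. The other two, namely the strong convergence to zero of the gradient part of the velocity and the form of the limit equation, are false for general data, as a smooth example shows. We prove corrected versions under the original hypotheses. The gradient part keeps oscillating, and its mean stress cancels the mean stress of the electric correctors, so that only the defect measure remains in the limit equation.
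\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}
\subsection{Introduction}
This paper is about the limit $\la\to0$ in the Navier Stokes Poisson system on $(0,T)\times\R^3$,
\begin{gather}
\partial_t\rl+\dive(\rl\ul)=0,\label{mass}\\
\partial_t(\rl\ul)+\dive(\rl\ul\otimes\ul)+\nabla(\rl)^\gamma
=\mu\Delta\ul+(\mu+\nu)\nabla\dive\ul+\rl\nabla\vl,\label{mom}\\
\la^2\Delta\vl=\rl-1.\label{poi}
\end{gather}
The unknowns are the density $\rl$ and the velocity $\ul$ of a charged fluid, and the potential $\vl$ of the electric field $\el=\nabla\vl$. The scaled Debye length $\la$ measures the distance over which charges can separate. For general data the plasma oscillates at frequency $1/\la$, and the problem is to find the effect of these oscillations on the quadratic terms.

Donatelli and Marcati \cite[Main Theorem 1]{DM} treat weak solutions for which only the energy is uniformly bounded.\footnote{Statements and numbering of \cite{DM} refer to the arXiv version, where $\mu=\nu=1$.} Let $P$ and $Q$ be the projections onto divergence free fields and onto gradients. Their theorem has six parts: (i) $\rl\rightharpoonup1$; (ii) $\ul\rightharpoonup u$; (iii)
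\begin{equation}\label{DM3}
Q\ul\to0\quad\text{strongly in }L^2(0,T;L^p(\R^3)),\quad 4\le p<6;
\end{equation}
(iv) $P\ul\to u$ strongly in $L^2_{loc}$; (v) the limits of quadratic expressions in $\la\el$ are described by two correctors $E^\pm$ and a microlocal defect measure $\nu^E$; (vi)
\begin{equation}\label{DM6}
P\Big(\partial_tu-\mu\Delta u+(u\cdot\nabla)u-\dive\sum_\pm E^\pm\otimes E^\pm
-\dive\langle\nu^E,\xi\otimes\xi\rangle\Big)=0 .
\end{equation}

Our aim is a simpler proof. However, \emph{the theorem cannot be proved exactly as printed}: both \eqref{DM3} and \eqref{DM6} fail for a family of smooth solutions (Main Theorem \ref{tm3}). We prove (i), (ii), (iv) and (v) in full. Under the same hypotheses we replace (iii) and (vi) by correct statements (Main Theorem \ref{tm1}).

The proof rests on the identity
\begin{equation}\label{key}
\partial_t\Big[\en\big(\la\el+iQ(\rl\ul)\big)\Big]=i\en Q\dive\Sl ,
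\end{equation}
where $\Sl$ is the total stress, pressure included. The energy bounds $\Sl$. By Ascoli's theorem the bracket converges, uniformly in time, in a local negative Sobolev space. Its limit is $2E^+$, and real and imaginary parts give the asymptotics of the field and of the velocity together. This step takes the place of the Strichartz estimates, the mollification arguments, the time translation estimates and the space-time Fourier analysis of \cite[Sections 4--6]{DM}.

The ideas have a history. Removing fast oscillations by the group that generates them is the filtering method of Schochet \cite{Sch}. It was applied to weak solutions at low Mach number by Lions and Masmoudi \cite{LM}, and to plasma oscillations by Grenier \cite{G96} and Loeper \cite{Lo}. Defect measures with correctors were introduced by Grenier \cite{G95} for the Vlasov Poisson system, building on G\'erard \cite{Ge} and Tartar \cite{Ta}. For \eqref{mass}--\eqref{poi}, well prepared data are treated in \cite{W,JLW}, and limits in which the viscosity also vanishes in \cite{WJ,DFN}. Capillary and stochastic variants are studied in \cite{DMK,DMe}. The result closest to our corrected statement is that of Ju, Li and Li \cite{JLL}. For smooth solutions of the heat conducting system with ill prepared data, they obtain a strong solution of the incompressible Navier Stokes equations plus oscillating gradient fields. Thus in the smooth setting it is known that the oscillations persist and do not drive the mean flow. What we add is that filtering alone settles the problem in the energy class, where the density is not known to converge strongly. We know of no earlier proof of this, and of no earlier correction of \eqref{DM3} and \eqref{DM6}.

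\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{s2} lists the classical facts we use, and Section \ref{s3} states the results.
\item Section \ref{s4} derives the uniform bounds and \eqref{key}, and defines the correctors.
\item Sections \ref{s5} and \ref{s6} treat the velocity and the electric field. Section \ref{s7} completes the proof of Main Theorem \ref{tm1}.
\item The last two sections are not needed for that proof. Section \ref{s8} obtains the equation of the correctors for regular solutions, and Section \ref{s9} gives the counterexample.
\end{itemize}

\section{Preliminaries}\label{s2}
\subsection{Notations}
The time $T<\infty$ is fixed, $\la$ runs through a sequence in $(0,1]$ tending to zero, and constants $c,C$ do not depend on $\la$.
\begin{itemize}
\item[a)] $L^q_tX$, $C_tX$ and $H^1_tX$ are spaces of $X$-valued functions on $[0,T]$, and $\D'=\D'((0,T)\times\R^3)$. We set $(f,g)=\int_{\R^3}f\cdot\bar g\,dx$.
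\item[b)] $(a\otimes b)_{jl}=a_jb_l$, $(\nabla u)_{jl}=\partial_lu_j$ and $(\dive S)_j=\sum_l\partial_lS_{jl}$.
\item[c)] $Q=\nabla\Delta^{-1}\dive$ and $P=I-Q$. Both are bounded on every $H^s=H^s(\R^3)$.
\item[d)] For $1<k\le2$, $L^k_2=L^2+L^k$ is the Orlicz space of functions $f$ that are square integrable on $\{|f|\le1/2\}$ and in $L^k$ on the complement.
\item[e)] $\psi^0_{comp}$ is the space of classical pseudodifferential operators $A$ of order $0$ on $\R^3$, acting on $\C^3$-valued functions, with compactly supported kernel. They are bounded on $L^2$. The principal symbol $a(x,\xi)$ is viewed as a function on $\R^3\times S^2$, and we put
\[
b_A(x,\xi)=\tr\big(a(x,\xi)\,\xi\otimes\xi\big),\qquad|\xi|=1 .
\]
Every $b\in C_0^\infty(\R^3\times S^2)$ is some $b_A$: take $a=b\,\I$.
\end{itemize}

\subsection{Technical tools}
Besides the embeddings $H^1\subset L^6$ and $L^1\subset H^{-2}$, we use four elementary facts.
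\begin{itemize}
\item[(T1)] Weak convergence in $H^1_tH^{-3}$ implies strong convergence in $C_tH^{-4}_{loc}$. This follows from $H^1_tH^{-3}\subset C^{1/2}_tH^{-3}$ and the theorems of Rellich and Ascoli.
\item[(T2)] If a sequence is bounded in $L^q_tH^s$ and tends to zero in $L^q_tH^{-4}_{loc}$, then by interpolation it tends to zero in $L^q_tH^{s'}_{loc}$ for $s'<s$. When $s=1$, it therefore tends to zero in $L^q_tL^p_{loc}$ for $p<6$.
\item[(T3)] For $j\ne0$, $e^{ijt/\la}\to0$ weakly-$*$ in $L^\infty(0,T)$ (Riemann--Lebesgue).
\item[(T4)] If $G\in W^{1,3/2}_{loc}$ and $\curl G=0$, then $(\dive G)G=\dive(G\otimes G-\frac12|G|^2\I)$. This is the product rule for smooth $G$, and extends by mollification since $W^{1,3/2}_{loc}\subset L^3_{loc}$.
\end{itemize}
The only other result needed for Main Theorem \ref{tm1} is the existence of the usual, time independent, microlocal defect measure.

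\begin{theorem}[G\'erard \cite{Ge}, Tartar \cite{Ta}]\label{GT}
Let $w_n\rightharpoonup0$ in $L^2(\R^3;\C^3)$, with $\|w_n\|_{L^2}\le M$ and $\curl w_n=0$. There are a subsequence and a nonnegative measure $\omega$ on $\R^3\times S^2$, of mass at most $M^2$, such that $(Aw_n,w_n)\to\int b_A\,d\omega$ for all $A\in\psi^0_{comp}$.
\end{theorem}
The general theorem gives a nonnegative Hermitian matrix of measures. By the localization principle in the same papers, $\curl w_n=0$ makes its columns parallel to $\xi$, so the matrix is $\xi\otimes\xi\,\omega$.

\section{Statement of the problem and Main Results}\label{s3}
\subsection{The class of solutions}
Let $\gamma>3/2$, $k=\min(\gamma,2)$, $\mu>0$ and $\mu+\nu\ge0$. We write
\[
\sls=\rl-1,\quad \ml=\rl\ul,\quad \Fl=\la\el,\quad
\pi^\la=\frac{(\rl)^\gamma-1-\gamma\sls}{\gamma-1}.
\]
A \emph{sequence of weak solutions with bounded energy} consists of $\rl\ge0$, $\ul\in L^2_tH^1$ and $\vl$ that satisfy \eqref{mass}--\eqref{poi} in $\D'$ and
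\begin{equation}\label{en}
\operatorname*{ess\,sup}_{0<t<T}\int_{\R^3}\big(\rl|\ul|^2+\pi^\la+|\Fl|^2\big)dx
+\int_0^T\!\!\int_{\R^3}|\nabla\ul|^2dxdt\le C .
\end{equation}
The solutions of \cite{DM} belong to this class, by their hypothesis (ID) on the initial data and the energy inequality. We do not need the renormalized continuity equation.

\subsection{Main results}
\begin{Main}\label{tm1}
Let $(\rl,\ul,\vl)$ be a sequence of weak solutions with bounded energy. There are fields
\[
u=Pu,\qquad E^+=QE^+,\qquad E^-=\overline{E^+}
\]
in $L^\infty_tL^2\cap L^2_tH^1\cap C_tH^{-3}$ such that the following holds along a subsequence.
\begin{itemize}
\item[\bf(i)] $\rl-1\to0$ weakly-$*$ in $L^\infty_tL^k_2$, and $\|\rl-1\|_{L^\infty_tH^{-1}}\le C\la$.
\item[\bf(ii)] $\ul\rightharpoonup u$ weakly in $L^2_tH^1$.
\item[\bf(iii)] For $2\le p<6$,
\[
Q\ul-\frac1i\big(\ep E^+-\en E^-\big)\to0\quad\text{strongly in }L^2_tL^p_{loc}.
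\]
Moreover, $Q\ul\to0$ in $L^2_tL^p_{loc}$ if and only if $E^\pm=0$.
\item[\bf(iv)] $P\ul\to u$ strongly in $L^2_tL^p_{loc}$ for $2\le p<6$.
\item[\bf(v)] There are nonnegative measures $\nu^E_t$ on $\R^3\times S^2$, of bounded mass and measurable in $t$, such that for all $A\in\psi^0_{comp}$ and $\phi\in L^1(0,T)$,
\begin{align*}
\lim_{\la\to0}\int_0^T\phi\,\la^2(A\el,\el)\,dt
&=\int_0^T\phi\,\big[(AE^+,E^+)+(AE^-,E^-)\big]dt\\
&\quad+\int_0^T\phi\int_{\R^3\times S^2}\tr\big(a\,\xi\otimes\xi\big)\,d\nu^E_t\,dt .
\end{align*}
\item[\bf(vi)] Let $\langle\nu^E,\xi\otimes\xi\rangle$ be the matrix of measures on $\R^3$ obtained by integrating over $S^2$. Then, in $L^2_tH^{-3}$,
\begin{equation}\label{lim}
P\Big(\partial_tu-\mu\Delta u+(u\cdot\nabla)u-\dive\langle\nu^E,\xi\otimes\xi\rangle\Big)=0 .
\end{equation}
\end{itemize}
\end{Main}

\begin{remark}
The correctors are the weak limits of $e^{\mp it/\la}\la\el$, as in \cite[Section 6]{DM}. Whenever \eqref{DM3} does hold, they vanish by (iii), and \eqref{lim} is then the same equation as \eqref{DM6}.
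\end{remark}

For regular solutions, \eqref{key} also gives the evolution of the correctors.

\begin{Main}\label{tm2}
In Main Theorem \ref{tm1}, suppose that $\sls$ and $\la\el$ are bounded in $L^\infty_tH^s$ for some $s\ge2$. Then $\nu^E=0$, $E^\pm\in L^\infty_tH^s$,
\[
\la\el-\ep E^+-\en E^-\to0\quad\text{in }C_tH^{s'}_{loc}\text{ for }s'<s,
\]
and
\begin{equation}\label{ceq}
\partial_tE^\pm-\Big(\mu+\frac\nu2\Big)\Delta E^\pm+Q\dive(u\otimes E^\pm)=0 .
\end{equation}
If $\ul$ is also bounded in $C_tH^r$ for some $0\le r\le s$, then
\[
\ul-\frac1i\big(\ep E^+-\en E^-\big)\to u\quad\text{in }C_tH^{r'}_{loc}\text{ for }r'<r .
\]
\end{Main}

\begin{remark}
This corresponds to \cite[Main Theorem 2]{DM}. Apart from the signs and normalization of the correctors, there are two differences. A uniform Sobolev bound on the velocity is used in the proof there but is not listed among the hypotheses. Also, for $\mu=\nu=1$ the diffusion coefficient in \eqref{ceq} is $3/2$, where \cite{DM} has $1$.
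\end{remark}

The last result shows that the changes to (iii) and (vi) cannot be avoided.

\begin{Main}\label{tm3}
There are $T>0$ and a sequence of solutions with smooth data, with $(\sls,\ul,\Fl)$ bounded in $C_tH^3$, such that along every subsequence:
\begin{itemize}
\item[\bf(a)] $Q\ul$ does not tend to zero in $L^1_{loc}((0,T)\times\R^3)$;
\item[\bf(b)] no fields $E^\pm\in L^\infty_tL^2$ and measures $\nu^E_t$ satisfy both {\rm(v)} and \eqref{DM6}, with $u$ the weak limit of $\ul$. The same is true if $E^\pm\otimes E^\pm$ in \eqref{DM6} is read as $E^\pm\otimes\overline{E^\pm}$.
\end{itemize}
\end{Main}

\section{Uniform estimates}\label{s4}
\subsection{Bounds given by the energy}
The Poisson equation reads $\sls=\la\dive\Fl$. The total stress is
\[
\Sl=\Fl\otimes\Fl-\rl\ul\otimes\ul+\mu\nabla\ul
+\Big((\mu+\nu)\dive\ul+1-(\rl)^\gamma-\tfrac12|\Fl|^2\Big)\I .
\]

\begin{proposition}\label{bounds}
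We have
\begin{gather}
\|\sls\|_{L^\infty_tL^k_2}+\|\ul\|_{L^2_tH^1}+\|\Sl\|_{L^2_tH^{-2}}\le C,\label{b1}\\
\|\sls\|_{L^\infty_tH^{-1}}+\|\ml-\ul\|_{L^2_tH^{-3}}\le C\la .\label{b2}
\end{gather}
\end{proposition}
\begin{proof}
We have $\pi^\la\ge c|\sls|^2$ where $|\sls|\le1/2$, and $\pi^\la\ge c|\sls|^k$ elsewhere. This bounds $\sls$ in $L^\infty_tL^k_2$, and it bounds the measure of $\{\rl(t)<1/2\}$. Hence
\[
\|\ul\|_{L^2}^2\le2\int\rl|\ul|^2dx+|\{\rl<1/2\}|^{2/3}\|\ul\|_{L^6}^2\le C\big(1+\|\nabla\ul\|_{L^2}^2\big),
\]
and $\ul$ is bounded in $L^2_tH^1$. The relation $\sls=\la\dive\Fl$ gives the first bound in \eqref{b2}, and also
\[
\ml_j-\ul_j=\sls\ul_j=\la\big(\dive(\ul_j\Fl)-\Fl\cdot\nabla\ul_j\big).
\]
Here the product rule is justified by approximating $\ul(t)$ in $H^1\subset L^6$, since $\sls(t)\in L^{6/5}_{loc}$. Both $\ul_j\Fl$ and $\Fl\cdot\nabla\ul_j$ are bounded in $L^2_tL^1\subset L^2_tH^{-2}$, which proves \eqref{b2}. Finally $(\rl)^\gamma-1=(\gamma-1)\pi^\la+\gamma\sls$, so $\Sl$ is a sum of terms bounded in $L^2_tL^1$ or in $L^2_tH^{-1}$.
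\end{proof}

\subsection{The equation of the plasma oscillations}
\begin{proposition}\label{osc}
Let $\Zl=\frac12\en(\Fl+iQ\ml)$. Then
\begin{equation}\label{ode}
\partial_t\Zl=\frac i2\,\en Q\dive\Sl,\qquad\partial_tP\ml=P\dive\Sl ,
\end{equation}
and $\Zl$ and $P\ml$ are bounded in $H^1_tH^{-3}$.
\end{proposition}
\begin{proof}
The continuity equation says that $\la\partial_t\Fl+\ml$ is divergence free. It is therefore annihilated by $Q$, while $Q\Fl=\Fl$. Next, interior elliptic regularity in \eqref{poi} gives $\Fl\in L^\infty_tW^{1,k}_{loc}$ for each fixed $\la$. So (T4) applies to the force $\rl\nabla\vl=\Fl/\la+(\dive\Fl)\Fl$. The system becomes
\begin{equation}\label{sys}
\partial_t\Fl=-\frac1\la Q\ml,\qquad\partial_t\ml=\frac1\la\Fl+\dive\Sl .
\end{equation}
Apply $iQ$ to the second equation and add the first to get
\[
\partial_t(\Fl+iQ\ml)=\frac i\la(\Fl+iQ\ml)+iQ\dive\Sl .
\]
This is the equation for $\Zl$. Applying $P$ instead gives the equation for $P\ml$. The bounds follow from \eqref{en} and Proposition \ref{bounds}.
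\end{proof}

We pass to a subsequence and \emph{define} $E^+$ and $u$ by
\[
\Zl\rightharpoonup E^+,\qquad P\ml\rightharpoonup u\qquad\text{weakly in }H^1_tH^{-3}.
\]
Then $E^+=QE^+$ and $u=Pu$, and both lie in $C_tH^{-3}$. Put $E^-=\overline{E^+}$ and
\begin{align*}
\Wl&=2\re(\ep E^+)=\ep E^++\en E^-,\\
\Ul&=2\im(\ep E^+)=\frac1i\big(\ep E^+-\en E^-\big).
\end{align*}
Since $\Fl=2\re(\ep\Zl)$ and $Q\ml=2\im(\ep\Zl)$, (T1) gives
\begin{equation}\label{conv}
\Fl-\Wl\to0,\qquad Q\ml-\Ul\to0,\qquad P\ml\to u\qquad\text{in }C_tH^{-4}_{loc}.
\end{equation}
It also gives the initial value, as a limit in $H^{-4}_{loc}$:
\begin{equation}\label{init}
E^+(0)=\lim_{\la\to0}\tfrac12\big(\Fl(0)+iQ\ml(0)\big).
\end{equation}

\section{Convergence of the velocity field}\label{s5}
\subsection{Strong convergence after correction}
\begin{proposition}\label{vel}
The fields $u$ and $E^\pm$ belong to $L^\infty_tL^2\cap L^2_tH^1$, and
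\begin{equation}\label{weak}
\ul\to u,\qquad\en\Fl\to E^+,\qquad\en\ul,\ \en Q\ul\to-iE^+\qquad\text{in }\D'.
\end{equation}
Moreover $P\ul-u$ and $Q\ul-\Ul$ tend to zero in $L^2_tL^p_{loc}$ for $p<6$.
\end{proposition}
\begin{proof}
By \eqref{b2} and \eqref{conv}, $P\ul-u$ and $Q\ul-\Ul$ tend to zero in $L^2_tH^{-4}_{loc}$. Together with $\Fl-\Wl\to0$ and (T3), this proves \eqref{weak}. The bounds on $\ul$ and $\Fl$ then give $u,E^+\in L^2_tH^1$ and $E^+\in L^\infty_tL^2$. So $P\ul-u$ and $Q\ul-\Ul$ are bounded in $L^2_tH^1$, and (T2) gives their strong convergence. Finally, for a test field $\varphi$, \eqref{en} and \eqref{b2} give
\[
\Big|\iint u\cdot\varphi\Big|=\lim\Big|\iint\ml\cdot\varphi\Big|
\le C\lim\int_0^T\Big(\int\rl|\varphi|^2dx\Big)^{1/2}dt=C\|\varphi\|_{L^1_tL^2}.
\]
Thus $u\in L^\infty_tL^2$.
\end{proof}

\subsection{The convective term}
\begin{proposition}\label{convec}
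In $\D'$ we have
\begin{align}
\rl\ul\otimes\ul&\to u\otimes u+E^+\otimes E^-+E^-\otimes E^+,\label{c0}\\
\en\rl\ul\otimes\ul&\to-i\,(u\otimes E^++E^+\otimes u).\label{c1}
\end{align}
\end{proposition}
\begin{proof}
Since $3/2<k\le2$, the conjugate exponent satisfies $4\le2k'<6$. The density is bounded in $L^\infty_tL^k_{loc}$, and $\ul-u-\Ul\to0$ in $L^2_tL^{2k'}_{loc}$. By H\"older's inequality we may replace $\ul\otimes\ul$ by
\[
(u+\Ul)\otimes(u+\Ul)=\sum_{|j|\le2}e^{ijt/\la}K_j .
\]
The tensors $K_j\in L^1_tL^{k'}$ do not depend on $\la$, and $K_0$ and $K_1$ are the right sides of \eqref{c0} and \eqref{c1}. By \eqref{b2} and (T3), $e^{ijt/\la}\rl$ tends to $1$ if $j=0$ and to $0$ otherwise. This holds in $\D'$, hence weakly-$*$ in $L^\infty_tL^k_{loc}$. Both limits follow.
\end{proof}

\section{Convergence of the electric field}\label{s6}
Let $\Rl=\Fl-\Wl$. It is curl free and bounded in $L^\infty_tL^2$, say by $M$. Because \eqref{conv} is uniform in time,
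\begin{equation}\label{each}
\Rl(t)\rightharpoonup0\quad\text{weakly in $L^2$, for almost every }t .
\end{equation}
This allows us to use Theorem \ref{GT} at fixed times.

\begin{lemma}\label{meas}
There are a subsequence and nonnegative measures $\nu^E_t$ on $\R^3\times S^2$, measurable in $t$ and of mass at most $M^2$, such that for all $A\in\psi^0_{comp}$
\[
q^\la_A(t):=(A\Rl(t),\Rl(t))\to\int b_A\,d\nu^E_t\quad\text{weakly-$*$ in }L^\infty(0,T).
\]
\end{lemma}
\begin{proof}
We have $|q_A^\la|\le\|A\|M^2$. For almost every $t$, Theorem \ref{GT} applies to every subsequence of $\Rl(t)$. So each limit point of the numbers $q_A^\la(t)$ has modulus at most $M^2\|b_A\|_\infty$, and lies in $[0,\infty)$ if $b_A\ge0$. By Fatou's lemma,
\begin{equation}\label{fatou}
\limsup_{\la\to0}\int_0^T|\phi\,q_A^\la|\,dt\le M^2\|b_A\|_\infty\|\phi\|_{L^1}.
\end{equation}

Let $X$ be the space of continuous functions on $\R^3\times S^2$ that vanish at infinity. Choose $A_n$ such that the $b_{A_n}$ are dense in $X$, and a diagonal subsequence along which every $q^\la_{A_n}$ converges weakly-$*$. By \eqref{fatou} for $A-A_n$, every $q_A^\la$ then converges weakly-$*$. By \eqref{fatou} again, the limit depends only on $b_A$, and defines a linear map $\ell:X\to L^\infty(0,T)$ of norm at most $M^2$. This map is positive: if $b_A\ge0$, the distance from $q_A^\la(t)$ to $[0,\infty)$ tends to zero boundedly almost everywhere.

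Fix representatives of $\ell(b)$ for $b$ in a countable dense $\mathbb Q$-linear sublattice of the real functions in $X$. For $t$ outside one null set, $b\mapsto\ell(b)(t)$ is $\mathbb Q$-linear, positive and bounded by $M^2\|b\|_\infty$. It extends to $X$, and the Riesz representation theorem gives $\nu^E_t$.
\end{proof}

\begin{proposition}\label{field}
Assertion {\rm(v)} of Main Theorem \ref{tm1} holds. In particular,
\begin{equation}\label{FF}
\Fl\otimes\Fl\to E^+\otimes E^-+E^-\otimes E^++\langle\nu^E,\xi\otimes\xi\rangle\quad\text{in }\D'.
\end{equation}
\end{proposition}
\begin{proof}
Insert $\Fl=\ep E^++\en E^-+\Rl$ in $\int\phi\,(A\Fl,\Fl)\,dt$. The terms that pair $\Rl$ with $E^\pm$ tend to zero by \eqref{each} and dominated convergence. The terms that pair $E^+$ with $E^-$ carry a factor $e^{\pm2it/\la}$ and tend to zero by (T3). The three remaining terms give (v), by Lemma \ref{meas}. To get \eqref{FF}, let $A$ be multiplication by a matrix of test functions.
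\end{proof}

\section{Proof of the Main Theorem \ref{tm1}}\label{s7}
\begin{itemize}
\item[\bf(i)] The sequence $\sls$ is bounded in $L^\infty_tL^k_2$ by \eqref{b1} and tends to zero in $\D'$ by \eqref{b2}.
\item[\bf(ii)] This follows from \eqref{b1} and \eqref{weak}. The regularity of $u$ and $E^\pm$ is in Proposition \ref{vel}.
\item[\bf(iii)] The convergence is in Proposition \ref{vel}, and gives $Q\ul\to0$ when $E^\pm=0$. Conversely, if $Q\ul\to0$ in $L^1_{loc}$, then $E^+=0$ by \eqref{weak}.
\item[\bf(iv)] This is also in Proposition \ref{vel}.
\item[\bf(v)] This is Proposition \ref{field}.
\item[\bf(vi)] Since $P$ annihilates gradients, the second equation in \eqref{ode} reads
\[
\partial_tP\ml=\mu\Delta P\ul+P\dive\big(\Fl\otimes\Fl-\rl\ul\otimes\ul\big).
\]
When we subtract \eqref{c0} from \eqref{FF}, the correctors cancel:
\[
\Fl\otimes\Fl-\rl\ul\otimes\ul\to\langle\nu^E,\xi\otimes\xi\rangle-u\otimes u .
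\]
The left side is bounded in $L^\infty_tL^1$, so the convergence holds weakly in $L^2_tH^{-2}$. The operator $P\dive$ is bounded from $H^{-2}$ to $H^{-3}$, and we obtain \eqref{lim}.\qed
\end{itemize}

\section{Equation of the correctors: proof of the Main Theorem \ref{tm2}}\label{s8}
\subsection{Step 1: strong convergence}
By \eqref{weak}, $E^\pm\in L^\infty_tH^s$. So $\Rl$ is bounded in $L^\infty_tH^s$. It lies in $C_tH^{-3}$, hence in $C_tH^{s'}$ for $s'<s$, and it tends to zero in $C_tH^{s'}_{loc}$ by \eqref{conv} and (T2). In particular $\nu^E=0$.

Interpolation between $H^{-1}$ and $H^s$ shows that $\sls\to0$ in $L^\infty_tH^{7/4}$, hence uniformly. If $\ul$ is bounded in $C_tH^r$, then $\ml-\ul=\sls\ul\to0$ in $L^\infty_tL^2$. So $\ul-u-\Ul$ tends to zero in $C_tH^{-4}_{loc}$ by \eqref{conv}. It is bounded in $L^\infty_tH^r$, and (T2) gives the last assertion of the theorem.

\subsection{Step 2: passage to the limit}
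We compute the limit of $\en\Sl$. The pressure term vanishes because $\rl\to1$ uniformly. In the electric terms we may replace $\Fl$ by $\Wl$, by Step 1. They then vanish by (T3), since $\en\Wl\otimes\Wl$ contains only odd powers of $\ep$. By \eqref{b1}, \eqref{weak} and \eqref{c1},
\[
\en\Sl\rightharpoonup-i\big(\mu\nabla E^++(\mu+\nu)(\dive E^+)\I-u\otimes E^+-E^+\otimes u\big)
\]
weakly in $L^2_tH^{-2}$. Now $\nabla\dive E^+=\Delta E^+$, and $Q\dive$ takes the same value on a matrix and on its transpose. The limit of the first equation in \eqref{ode} is therefore \eqref{ceq} for $E^+$. Conjugation gives the equation for $E^-$.\qed

\section{A counterexample: proof of the Main Theorem \ref{tm3}}\label{s9}
Choose real $f,g\in C_0^\infty(\R^3)$ with $f=x_1+x_3^3/6$ and $g=x_2+x_1^3/6$ near the origin. For small $\la$, take the data
\begin{equation}\label{data}
\rl(0)=1+\la\Delta f,\qquad\ul(0)=\nabla g,\qquad\vl(0)=f/\la .
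\end{equation}
They satisfy \eqref{poi}, and their energy is bounded.

\subsection{Step 1: existence on a fixed time interval}
We drop the index $\la$ and put $h=\gamma\rho^{\gamma-2}$ and $L=\mu\Delta+(\mu+\nu)\nabla\dive$. By \eqref{sys}, the system can be written
\begin{equation}\label{sm}
\begin{gathered}
\partial_t\sigma+u\cdot\nabla\sigma+\rho\dive u=0,\\
\partial_tu+u\cdot\nabla u+h\nabla\sigma-\rho^{-1}Lu=F/\la,\qquad
\partial_tF=-Q(\rho u)/\la .
\end{gathered}
\end{equation}
These equations preserve the constraints $PF=0$ and $\sigma=\la\dive F$. For fixed $\la$ they are the compressible Navier Stokes equations with additional terms of order zero, which are locally Lipschitz on $H^3$. We use the classical local existence theorem (see \cite{MN}, and \cite{LMZ} for the Poisson coupling): data $(\sigma,u,F)\in H^3$ with $|\sigma|\le1/2$ give a solution in $C([0,\tau];H^3)$ with $u\in L^2(0,\tau;H^4)$, where $\tau>0$ depends only on $\la$ and on a bound for the $H^3$ norm of the data.

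It remains to find an a priori bound independent of $\la$. As long as $|\sigma|\le1/2$, the quantity
\[
N=\sum_{|\alpha|\le3}\int\big(h|\partial^\alpha\sigma|^2+\rho|\partial^\alpha u|^2+|\partial^\alpha F|^2\big)dx
\]
is equivalent to $\|(\sigma,u,F)\|_{H^3}^2$. Apply $\partial^\alpha$ to \eqref{sm}, multiply the three equations by $h\partial^\alpha\sigma$, $\rho\partial^\alpha u$ and $\partial^\alpha F$, and integrate. The terms without $\la$ are those of the usual $H^3$ estimate. The leading transport terms and the coupling term $\rho h\dive(\partial^\alpha\sigma\,\partial^\alpha u)$ are integrated by parts, the commutators are bounded by Sobolev's inequalities, and the factors $\|\nabla u\|_{H^3}$ are absorbed by the dissipation. Since $QF=F$, we get
\[
N'\le\Phi(N)-\frac2\la\sum_{|\alpha|\le3}\int\big(\partial^\alpha(\rho u)-\rho\,\partial^\alpha u\big)\cdot\partial^\alpha F\,dx ,
\]
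where $\Phi$ is continuous, increasing and independent of $\la$.

The factor $1/\la$ disappears because $\rho=1+\la\dive F$:
\[
\frac1\la\big(\partial^\alpha(\rho u)-\rho\,\partial^\alpha u\big)
=\sum_{0\ne\beta\le\alpha}\binom\alpha\beta(\dive\partial^\beta F)\,\partial^{\alpha-\beta}u .
\]
The terms with $|\beta|=1$ and $|\beta|=2$ have $L^2$ norm at most $CN$, by the $L^4\times L^4$ and $L^2\times L^\infty$ H\"older inequalities respectively. If $|\beta|=3$, then $\beta=\alpha$. The field $G=\partial^\alpha F$ is a gradient with $\dive G=\partial^\alpha\sigma/\la\in L^2$, so $G\in H^1$. As in the modulated energy method \cite{Br}, (T4) gives
\[
\Big|\int(\dive G)\,G\cdot u\,dx\Big|\le C\|\nabla u\|_{L^\infty}\|G\|_{L^2}^2 .
\]
Thus $N'\le\Phi(N)+CN^{3/2}$, with $N(0)\le C$ for the data \eqref{data}. So $N$ stays bounded on an interval $[0,T]$ independent of $\la$. There $\|\sigma\|_{L^\infty}\le C\la\|F\|_{H^3}\le1/4$ for small $\la$. By continuation the solutions exist on $[0,T]$ and are bounded in $C_tH^3$. In particular they satisfy \eqref{en}.

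\subsection{Step 2: the gradient part does not vanish}
From any subsequence, extract a further one to which Main Theorems \ref{tm1} and \ref{tm2} apply. Then $\nu^E=0$ and $E^+\in C_tH^{-3}\cap L^\infty_tH^3\subset C_tL^2$. By \eqref{init},
\[
E^+(0)=\tfrac12(\nabla f+i\nabla g)\ne0 .
\]
So $E^+$ is not zero in $\D'$, and \eqref{weak} proves (a).

\subsection{Step 3: the correctors do not force the limit flow}
Write $\sqrt2E^+=w_1+iw_2$ with $w_1,w_2$ real, and consider the distributions
\[
D_{jl}(t)=\curl\dive(w_j\otimes w_l+w_l\otimes w_j)(t).
\]
They are continuous in $t$. At $t=0$ they are the smooth fields
\begin{gather*}
D_{11}=\nabla\Delta f\times\nabla f,\qquad D_{22}=\nabla\Delta g\times\nabla g,\\
D_{12}=\tfrac12(\nabla\Delta f\times\nabla g+\nabla\Delta g\times\nabla f),
\end{gather*}
whose values at the origin are $(0,1,0)$, $(0,0,1)$ and $(-\frac12,0,0)$. Hence $D_{11}(t)$, $D_{22}(t)$ and $D_{12}(t)$ are linearly independent for $t$ in some interval $[0,\delta]$. It follows that $w_1(t)$ and $w_2(t)$ are independent there too.

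Suppose that $\tilde E^\pm$ and $\tilde\nu$ satisfy (v) and \eqref{DM6}. Compare the two versions of (v) for the operators $A=(\cdot,\psi)\psi$ with $\psi\in C_0^\infty(\R^3;\C^3)$, whose principal symbol is zero. Using a countable dense set of $\psi$, we find that for almost every $t$
\[
|(\tilde E^+,\psi)|^2+|(\tilde E^-,\psi)|^2=|(w_1,\psi)|^2+|(w_2,\psi)|^2\qquad\text{for all }\psi\in L^2 .
\]
Let $t<\delta$. Taking $\psi$ orthogonal to $w_1$ and $w_2$ shows that $\tilde E^\pm=\sum_jB_{\pm,j}w_j$ for a $2\times2$ matrix $B(t)$. The identity then says that $B(t)$ is unitary. Therefore $\sum_\pm(A\tilde E^\pm,\tilde E^\pm)=\sum_\pm(AE^\pm,E^\pm)$ for every $A$, and (v) forces $\tilde\nu_t=\nu^E_t=0$ for almost every $t<\delta$.

The corrector tensor in \eqref{DM6} is now $\sum_{j,l}c_{jl}\,w_j\otimes w_l$. Here $c=B^{\mathsf T}B$, or $c$ is the identity matrix if the second factors are conjugated. In both cases $c$ is symmetric and invertible. Subtract \eqref{lim} from \eqref{DM6} and take the curl. The result is
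\[
c_{11}D_{11}+2c_{12}D_{12}+c_{22}D_{22}=0\qquad\text{for almost every }t<\delta,
\]
which contradicts linear independence. This proves (b).\qed

\begin{remark}
Both failures occur on arbitrarily short time intervals, so they persist for any continuation of these solutions. The example also locates the error in \cite{DM}. Theorem 4.3 there implies $\partial_t\sls=O(\la^{1/2})$ in a space $L^4_tW^{-s,4}$, whereas here
\[
\en\partial_t\sls=-\dive(\en\ml)\to i\dive E^+\ne0 .
\]
In the proof of that theorem the dilation $x=\la y$ is undone as if the inhomogeneous Sobolev norms were homogeneous. The physical reason for the persistence of the oscillations is that waves of frequency $(\la^{-2}+\gamma|\xi|^2)^{1/2}$ have group velocity $O(\la)$ for bounded $\xi$. They do not disperse in times of order one.
\end{remark}

\end{document}
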